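# Exact asymptotics of time correlations in the inverse-gamma polymer with flat initial condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the inverse-gamma polymer with flat initial condition, we prove that the covariance of the free energies at times $r$ and $n$ has order exactly $r^{4/3}n^{-2/3}$, for all $1\le r\le n/2$. We then find its exact asymptotics as $r/n\to0$. As a consequence, the two-time covariance of the flat KPZ fixed point is asymptotic to a constant times $\tau^{4/3}$, and we identify the constant.

## 1. Introduction

Fix $\mu>0$. Let $(Y_z)_{z\in\mathbb Z^2}$ be independent, with $1/Y_z\sim\mathrm{Gamma}(\mu)$. Let $Z_{u,v}$ be the sum, over up-right paths from $u$ to $v$, of the product of the weights on the path, omitting the weight at $v$. Write $\langle t,x\rangle=(t+x,t-x)$ and set
$$h_t(x)=\log\sum_{y\in\mathbb Z}Z_{\langle0,y\rangle,\langle t,x\rangle},\qquad \mathcal C_{r,n}(x)=\operatorname{Cov}\big(h_r(x),h_n(0)\big).$$

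### Previous results

Ferrari and Spohn [FS] predicted the order $r^{4/3}n^{-2/3}$ for flat KPZ growth. The best results we know of are the following.

- For exponential last-passage percolation with $\delta n<r<n/2$ and $n\ge n_0(\delta)$, Basu, Ganguly and Zhang [BGZ] proved a lower bound of this order. Their upper bound has an extra factor $\exp(C\log^{5/6}(n/r))$.
- For the inverse-gamma polymer with $c_0\le r\le n/2$, Shen [S1] proved $\mathcal C_{r,n}(0)\le Cr^{4/3}n^{-2/3}\log^{100}(n/r)$ and left the lower bound open. The proof uses an estimate on the polymer endpoint from [S2], which also loses a logarithmic factor.

The range $r\ge n/2$ is treated in [BS].

### New results

**Theorem 1 (sharp order).** For every $K\ge1$ there are $c,C,n_0>0$ such that, for $n\ge n_0$, $1\le r\le n/2$ and $|x|\le Kn^{2/3}$,
$$c\,\frac{r^{4/3}}{n^{2/3}}\le \mathcal C_{r,n}(x)\le C\,\frac{r^{4/3}}{n^{2/3}}.$$

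Let $X_N$ be the maximizer of $y\mapsto Z_{\langle0,y\rangle,\langle N,0\rangle}$. Let $S$ be the random walk from $0$ with step density
$$p(\xi)\propto\cosh(\xi/2)^{-\mu}.$$
Let $(R_y)_{y\ge0}$ and $(R_{-y})_{y\ge0}$ be independent copies of $S$ conditioned to stay positive, independent of the weights. Define
$$\kappa_r=\sum_{z\in\mathbb Z}\mathbb E\operatorname{Cov}\Big(h_r(z),\ \log\sum_y e^{h_r(y)-R_y}\ \Big|\ R\Big).$$

**Theorem 2 (exact asymptotics).** We have $\kappa_r\asymp r^{4/3}$ for $r\ge1$, and $\mathbb P(X_N=x)\asymp N^{-2/3}$ for $|x|\le KN^{2/3}$ and large $N$. If $n\to\infty$, $r/n\to0$ and $x=O(n^{2/3})$, then
$$\mathcal C_{r,n}(x)=(1+o(1))\,\kappa_r\,\mathbb P(X_{n-r}=x).$$
Here $r$ may stay bounded.

Let $\mathcal L$ be the directed landscape [DOV], and let $\mathfrak h_t(u)=\max_v\mathcal L(v,0;u,t)$ be the flat KPZ fixed point. Let $f$ be the density of the almost surely unique maximizer of $\mathcal L(\cdot,0;0,1)$; see [CH, MQR]. Let $B$ be a two-sided standard Bessel-3 process independent of $\mathcal L$, and put
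$$\kappa=\int_{\mathbb R}\operatorname{Cov}\Big(\mathfrak h_1(u),\ \max_v\{\mathfrak h_1(v)-\sqrt2B(v)\}\Big)\,du.$$
With $\psi_k$ the polygamma functions, set
$$\alpha=-2\psi_0(\mu/2),\qquad \mathsf a=|\psi_2(\mu/2)|^{1/3},\qquad \mathsf b=\mathsf a^2/\psi_1(\mu/2).$$

**Theorem 3 (the constant).** We have $0<\kappa<\infty$, and $f$ is continuous and positive. Let $n\to\infty$ and $x/(\mathsf bn^{2/3})\to u$. Then $\mathsf bn^{2/3}\,\mathbb P(X_n=x)\to f(u)$. For fixed $r$, $n^{2/3}\mathcal C_{r,n}(x)\to\kappa_rf(u)/\mathsf b$. If $r\to\infty$ and $r/n\to0$, then
$$\mathcal C_{r,n}(x)\sim\mathsf a^2\kappa f(u)\,\frac{r^{4/3}}{n^{2/3}}.$$
Moreover, $\operatorname{Cov}(\mathfrak h_\tau(u),\mathfrak h_1(0))\sim\kappa f(u)\,\tau^{4/3}$ as $\tau\downarrow0$.

### Inputs

Theorems 1 and 2 use only one result about the polymer, the one-point estimate of [BSS, Sections 3.2–3.3]. We need it in the following weak form. For integers $t\ge1$ and $|x|\le t/2$, and all $s\ge0$,
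$$\mathbb P\big(|\log Z_{0,\langle t,x\rangle}-\Lambda(t,x)|\ge st^{1/3}\big)\le Ce^{-cs},\qquad \frac{cx^2}t\le\alpha t-\Lambda(t,x)\le \frac{Cx^2}t,\tag{T}$$
where $\Lambda$ is the shape function.

Theorem 3 also uses the main theorem of Zhang's preprint [Z]. In our coordinates it states that
$$\frac{\log Z_{\langle sn,\,u\mathsf bn^{2/3}\rangle,\langle tn,\,v\mathsf bn^{2/3}\rangle}-\alpha(t-s)n}{\mathsf an^{1/3}}\ \Longrightarrow\ \mathcal L(u,s;v,t)\tag{DL}$$
in the topology of locally uniform convergence on $\{s<t\}$. The time slices in [Z] are horizontal. Passing to antidiagonals changes the rescaled times by $O(n^{-1/3})$, which does not affect the limit.

### Method and conventions

As in [FS, BGZ, S1], we condition on the weights after time $r$. The covariance then comes from the rare event that the resulting point-to-point profile is nearly maximal near $x$.

To analyze this event without loss, we show that the density of the profile is a random walk density times an increasing function. This is a weak form of the Gibbs property of line ensembles [CH, BCD], and we prove it directly. Our comparison of densities by raising the profile is inspired by Dauvergne's work on the Airy line ensemble [D].

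From now on we multiply $Z_{\langle s,x\rangle,\langle t,y\rangle}$ by $e^{-\alpha(t-s)}$, which changes no covariance. Constants $c,C$ may depend on $\mu$ and $K$. Intervals are integer intervals, $|I|$ is the number of points of $I$, and $\operatorname{osc}=\max-\min$.

## 2. Random walk estimates

The density $p$ is positive, symmetric and log-concave. It has tails of order $e^{-\mu|\xi|/2}$ and variance $\varsigma^2=2\psi_1(\mu/2)$. Let $p_m$ be the density of $S_m$, and let $\bar S_m=\max_{0\le k\le m}S_k$. We use the following classical facts.

- **(W1)** $\sqrt m\,p_m(\sqrt m\,\cdot)$ converges uniformly to a Gaussian density [F, XV.5].
- **(W2)** $\mathbb P(\bar S_m\le a)\asymp\min\{1,(1+a)/\sqrt m\}$ for $a\ge0$ [PP]. Also $u_m:=\mathbb P(\bar S_m\le0)\sim(\pi m)^{-1/2}$ [F, XII].
- **(W3)** If $\phi$ is nondecreasing in each step, then $\mathbb E[\phi\mid S_m=z]$ is nondecreasing in $z$ [E].
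- **(W4)** The heights of a bridge of $S$ satisfy the FKG inequality, because $p$ is log-concave [KR].
- **(W5)** $R$ is the Doob transform of the killed walk by the ladder height renewal function $V$, where $V(0)=1$ and $V(a)\sim\sqrt2a/\varsigma$ [BD]. Started from any heights $o(\sqrt m)$, the process $R_{m\cdot}/(\varsigma\sqrt m)$ converges to a Bessel-3 process from $0$ [CC].

Log-concavity also implies that the overshoot of any level is stochastically dominated by a step conditioned to be positive.

**Lemma 2.1.** Let $\mathbb P_z$ be the law of $S$ given $S_L=z$, and let $v=1+|z|/\sqrt L$. For $a\ge0$,
$$\mathbb P_z(\bar S_L\le a)\le C(1+a)v/\sqrt L.$$
There is $c_0>0$ such that, if $v\le c_0\sqrt L$, then $\mathbb E_z(S_k)_-^8\le Cv^8k^4$ for $k\le L$.

*Proof.* The first bound is trivial if $v>c_0\sqrt L$, so assume $v\le c_0\sqrt L$. Put $\theta=C_1v/\sqrt L$, where $C_1$ is large and $c_0=\mu/(8C_1)$. Let $\mathbb P^\theta$ be the law of the walk with step density proportional to $e^{-\theta\xi}p(\xi)$. This walk has the same bridges as $S$, its drift has order $-\theta$, and its step moments are bounded.

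Chebyshev's inequality gives $\mathbb P^\theta(S_L\le-v\sqrt L)\ge1/2$. By (W3), $\mathbb E_z\phi\le2\mathbb E^\theta\phi$ for every nonnegative $\phi$ that is nonincreasing in the steps. The moment bound follows, since $\mathbb E^\theta|S_k|^8\le C(k^4+k^8\theta^8)$.

Let $\tau$ be the first time that $S>a$, and let $q=\mathbb P^\theta(\tau>L)$. By symmetry of $p$, $e^{2\theta S_k}$ is a $\mathbb P^\theta$-martingale. Optional stopping, the overshoot bound and Harris's inequality give
$$e^{-2\theta a}\le(1+C\theta)(1-q)+q\,\mathbb E^\theta\min\{1,e^{2\theta(S_L-a)}\}\le(1+C\theta)(1-q)+\tfrac34q.$$
Hence $q\le C(1+a)\theta$. ∎

**Lemma 2.2.** For $\ell,A\ge1$, $M\ge2$ and $a\ge0$,
$$\mathbb P\big(\bar S_m\le a,\ S_k>-A(\ell k)^{1/4}\text{ for some }k\in[M\ell,m]\big)\le C\,\frac{1+a}{\sqrt m}\Big(A+\frac a{\sqrt\ell}\Big)M^{-1/4}.$$

*Proof.* We first claim that $\mathbb P(\bar S_k\in[b,b+d])\le C(1+d)/\sqrt k$ for all $b\in\mathbb R$ and $d\ge0$. If the walk reaches $[b,\infty)$ by time $\lfloor k/2\rfloor$, apply (W2) from the first such time. Otherwise $\bar S_k$ equals $S_{\lfloor k/2\rfloor}$ plus an independent variable, and (W1) applies.

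Suppose the event of the lemma occurs with $k\in[t,2t]$, where $t=2^iM\ell\le m$. Then $\bar S_{\lfloor t/2\rfloor}\le a$, and the maximum over $[\lfloor t/2\rfloor,m]$ lies in $[-A(2\ell t)^{1/4},a]$. By the Markov property and the claim, this has probability at most
$$C\,\frac{1+a}{\sqrt t}\cdot\frac{1+a+A(\ell t)^{1/4}}{\sqrt m}.$$
Sum over $i\ge0$. ∎

Now let $S$ be two-sided on $[-m,m]$, with maximizer $X$. Call a sequence of nonnegative functions $\rho_m$ on $\mathbb R^{[-m,m]}$ *regular* if the functions are uniformly bounded, invariant under adding constants, and satisfy
$$|\rho_m(s)-\rho_m(s')|\le C\|s-s'\|_\infty/\sqrt m+o(1)\quad\text{uniformly in }s,s'.$$

**Lemma 2.3.** For a regular sequence $\rho_m$ there are bounded numbers $\bar\rho_m$ with the following property. If $z,w=o(m)$ and $U_m:\mathbb R^{[-w,w]}\to[-1,1]$ is measurable, then
$$\pi m\,\mathbb E\big[\rho_m(S)\,U_m(S_{z+\cdot}-S_z);\,X=z\big]=\bar\rho_m\,\mathbb EU_m(-R)+o(1).$$
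If $\rho_m\equiv1$, then $\bar\rho_m=1$.

*Proof.* We have $\mathbb P(X=z)=u_{m-z}u_{m+z}\sim1/(\pi m)$. Given $X=z$, the two sides are independent walks conditioned on $\bar S_k\le0$, with $k=m\pm z$.

The law of such a walk has density $1/(u_kV(R_k))$ with respect to the law of $-R$ on $[0,k]$. By (W5), this density converges in law to $\sqrt{\pi/2}/B(1)$, which has mean one. It is therefore uniformly integrable. Up to an arbitrarily small error in $L^1$, we may replace it by a bounded Lipschitz function of $R_k/\sqrt k$.

Condition on the first $w$ steps of $R$, whose maximum is $o(\sqrt k)$ in probability. By (W5), the conditional law of the rescaled path converges in probability, in the bounded Lipschitz metric, to the Bessel law. So, up to $o(1)$, we may replace the pair (first $w$ steps, rescaled conditioned walk) by the first $w$ steps of $-R$ and an independent continuous path of fixed law. The error is uniform over uniformly bounded test functions that are uniformly Lipschitz in the rescaled path. This uniformity lets us make the replacement on the two sides in turn.

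Finally, let $\hat s$ denote the diffusive rescaling of $s$ to $C[-1,1]$, and set
$$\tilde\rho_m(\varphi)=\min\big\{\sup\rho_m,\ \inf_s[\rho_m(s)+C\|\varphi-\hat s\|_\infty]\big\}.$$
These functions are uniformly bounded and Lipschitz, and $\tilde\rho_m(\hat s)=\rho_m(s)+o(1)$ uniformly. The shift by $z=o(m)$ is negligible by tightness. Take $\bar\rho_m$ to be the mean of $\tilde\rho_m$ under the two-sided limit law. ∎

## 3. The conditional covariance

Fix $r\ge1$ and write
$$h=h_r,\qquad \ell=\lceil r^{2/3}\rceil,\qquad\sigma=\sqrt\ell,\qquad I_j=[j\ell,(j+1)\ell).$$
Let $\mathcal B_i$ be the block of lattice points $\langle t,y\rangle$ with $t,y\in\frac12\mathbb Z$, $0\le t<r$ and $i\ell\le y<(i+1)\ell$. Put $T_j=\sum_{y\in I_j}e^{h(y)}$. Let $T_{ij}$ be the part of $T_j$ contributed by paths that meet $\mathcal B_i$.

**Lemma 3.1.** There is $\lambda\in(0,1/4]$, depending only on $\mu$, such that with $\beta=\lambda/\sigma$,
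$$\|T_j^\beta\|_4+\|e^{-\beta h(y)}\|_4\le C,\qquad\|T_{ij}^\beta\|_4\le Ce^{-c(i-j)^2}.$$

*Proof.* The bound on $e^{-\beta h(y)}$ follows from (T) for small $\lambda$, by keeping a single starting point. For the rest we use the standard extension and chaining arguments, in the form of fractional moments. Put $\gamma=4\beta\le1$.

*Step 1.* Let $0\le t\le s\le r$ be integers with $s\ge1$. Let $I,I'$ be intervals with at most $\lceil s^{2/3}\rceil$ points, and let $y_0\in I$, $y_0'\in I'$ satisfy $|y_0-y_0'|\le t$. We claim that
$$\mathbb E\Big(\sum_{y\in I,\,y'\in I'}Z_{\langle0,y\rangle,\langle t,y'\rangle}\Big)^\gamma\le Ce^{-c\gamma(y_0-y_0')^2/s}.\tag{3.1}$$
Since $\ell^{2\gamma}\le C$, we may replace the sum by its largest term, indexed by $(y,y')$. With $u=\langle-2s,y_0\rangle$ and $v=\langle t+2s,y_0'\rangle$,
$$Z_{u,v}\ge Z_{u,\langle0,y\rangle}\,Z_{\langle0,y\rangle,\langle t,y'\rangle}\,Z_{\langle t,y'\rangle,v}.$$
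Condition on the weights at times in $[0,t)$. The outer factors are then independent, and their $\gamma$-th moments are at least $c$, by (T) and Jensen's inequality. By (T) again, $\mathbb EZ_{u,v}^\gamma$ is at most the right side of (3.1) when $\lambda$ is small. This proves the claim.

*Step 2.* Define
$$W(t,d)=\sum_j\mathbb E\Big(\sum_{y\in I_0,\ y'\in I_j,\ |y-y'|\ge d}Z_{\langle0,y\rangle,\langle t,y'\rangle}\Big)^\gamma.$$
Split each $I_j$ into at most $Cr/s$ intervals as in Step 1. Subadditivity of $a\mapsto a^\gamma$, (3.1) and $\gamma\ell^2/s\ge c$ give
$$W(t,d)\le C(r/s)^2e^{-c\gamma d^2/s}\qquad(t\le s\le r).$$
Taking $s=r$ shows that $W(t,0)\le C$. In particular $\mathbb ET_j^\gamma\le W(r,0)\le C$.

*Step 3.* It remains to treat $k=|i-j|\ge4$. A path counted in $T_{ij}$ moves transversally by at least $k\ell/2$ between some integer time $t$ and time $r$. The interval $[t,r]$ is a union of dyadic intervals, with at most two of each length. Over one of them, of length $s$ say, the path therefore moves by at least $d_s=ck\ell(s/r)^{1/3}$.

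Cut the paths at the two ends of this time interval, and sum over the blocks in which the three pieces start. By subadditivity and independence, the contribution to $\mathbb ET_{ij}^\gamma$ is at most $CW(s,d_s)$. There are at most $r/s$ dyadic intervals of length $s$, so
$$\mathbb ET_{ij}^\gamma\le C\sum_{s\le r\text{ dyadic}}(r/s)^3e^{-ck^2(r/s)^{1/3}}\le Ce^{-ck^2}.\qquad∎$$

In particular, $\|h(y)\|_2\le C\sigma$.

A *profile* is a function $g:\mathbb Z\to[-\infty,\infty)$, not identically $-\infty$, with $g(y)/\log|y|\to-\infty$ as $|y|\to\infty$. Its restriction $g|_J$ is set to $-\infty$ off $J$. For a deterministic profile, put
$$G(g)=\log\sum_ye^{h(y)+g(y)},\qquad\Phi_x(g)=\operatorname{Cov}(h(x),G(g)).$$
Adding a constant to $g$ does not change $\Phi_x(g)$, and $\Phi_x(g)=\Phi_0(g(x+\cdot))$.

**Lemma 3.2.** For every profile $g$ and every $x$,
$$0\le\Phi_x(g)\le C\ell\sum_je^{-c|j|}\exp\Big(-\beta\big(\max g-\max_{x+I_j}g\big)\Big)\le C\ell.\tag{3.2}$$
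If $g|_J$ is a profile, then for every $y\in\mathbb Z$,
$$\frac{|\Phi_x(g)-\Phi_x(g|_J)|}{\ell}+\frac{\|G(g)-G(g|_J)\|_2}{\sigma}\le C\sum_j\exp\Big(-\beta\big(\max_Jg-\max_{(y+I_j)\setminus J}g\big)\Big).\tag{3.3}$$

*Proof.* We use the inequality $\log(1+\sum a_j)\le\beta^{-1}\sum a_j^\beta$ for $a_j\ge0$.

In (3.3) we may take $y=0$. If $y_*$ maximizes $g|_J$, then
$$0\le G(g)-G(g|_J)\le\log\Big(1+\sum_jT_j\,e^{-h(y_*)}\,e^{\max_{I_j\setminus J}g-g(y_*)}\Big).$$
Lemma 3.1 and Cauchy–Schwarz give (3.3). Taking $J$ to be a point shows that $G(g)\in L^2$.

In (3.2) we may take $x=0$. Nonnegativity is Harris's inequality. Let a superscript $(i)$ denote resampling of the weights in $\mathcal B_i$. Let $y_*$ now maximize $g$, and put $D_j=\max g-\max_{I_j}g$. Paths avoiding $\mathcal B_i$ keep their weights, so
$$(G-G^{(i)})_+\le\log\Big(1+\sum_jT_{ij}\,e^{-h^{(i)}(y_*)-D_j}\Big).$$
Hence
$$\|(G-G^{(i)})_+\|_2\le C\sigma\sum_je^{-c|i-j|-\beta D_j}.$$
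For the profile supported at $0$, this reads $\|(h(0)-h^{(i)}(0))_+\|_2\le C\sigma e^{-c|i|}$.

Reveal the blocks one at a time. By Jensen's inequality and exchangeability, the martingale increment of $G$ at block $i$ has $L^2$ norm at most $\|(G-G^{(i)})_+\|_2$. The same holds for $h(0)$. Orthogonality of martingale increments now gives
$$\Phi_0(g)\le C\ell\sum_{i,j}e^{-c|i|-c|i-j|-\beta D_j},$$
which implies (3.2). ∎

## 4. The point-to-point profile

Let $N$ be large and $L=\lceil N^{2/3}\rceil$. Define
$$g(y)=g_N(y)=\log\big(Y_{\langle N,0\rangle}Z_{\langle0,y\rangle,\langle N,0\rangle}\big),$$
which is finite exactly for $|y|\le N$. Cutting paths at time $r$ and using independence gives
$$\mathcal C_{r,n}(x)=\mathbb E\,\Phi_x(g_{n-r}).\tag{4.1}$$

By (T), for $q,u\ge1$,
$$\|g(y)\|_q\le C_qu^2\sqrt L\qquad\text{if }|y|\le\min\{uL,N/2\}.\tag{4.2}$$
Apply Lemma 3.1 with $r=N$, and note that $Z_{\langle0,y\rangle,\langle N,0\rangle}\le T_{i0}$ for $y\in I_i$. Markov's inequality and a union bound give
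$$\mathbb P\big(g(y)>\sqrt L\,(t-c(y/L)^2)\text{ for some }y\big)\le Ce^{-ct}.\tag{4.3}$$

**Lemma 4.1 (monotone density).** The vector $(g(y))_{|y|\le N}$ has density
$$F(g)\prod_{y=-N}^{N-1}p\big(g(y+1)-g(y)\big),$$
where $F$ is nondecreasing in each $g(y)$ with $|y|<N$.

*Proof.* The deterministic centering is irrelevant here. Consider the log partition functions between one point and the $m+1$ points at distance $m$ from it, with both endpoint weights included. They form a Markov chain in $m$, and $g$ is its state at $m=2N$. A transition from $z\in\mathbb R^{m+1}$ to $w\in\mathbb R^{m+2}$ is
$$w_k=\log(A_kY_k),\qquad A_k=e^{z_{k-1}}+e^{z_k},\qquad z_{-1}=z_{m+1}=-\infty.$$
Its density is proportional to $\prod_kA_k^\mu e^{-\mu w_k}\exp(-A_ke^{-w_k})$. Put
$$\pi_m(z)=\prod_{k=0}^me^{\mu z_k}\prod_{k=0}^{m+1}A_k^{-\mu}=e^{-\mu(z_0+z_m)/2}\prod_{k=1}^m\Big(2\cosh\frac{z_k-z_{k-1}}2\Big)^{-\mu}.$$

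We show by induction that the density at step $m$ is $F_m\pi_m$ with $F_m$ bounded and nondecreasing. For $m=0$, $F_0(z)\propto\exp(-e^{-z})$. With $c_k=e^{-w_k}+e^{-w_{k+1}}$, the density at step $m+1$ is proportional to
$$\prod_{k=0}^{m+1}e^{-\mu w_k}\int F_m(z)\prod_{k=0}^me^{\mu z_k-c_ke^{z_k}}\,dz\ \propto\ \prod_{k=0}^{m+1}e^{-\mu w_k}\prod_{k=0}^mc_k^{-\mu}\cdot\mathbb EF_m\big((\log\Gamma_k-\log c_k)_k\big),$$
where the $\Gamma_k$ are independent $\mathrm{Gamma}(\mu)$ variables. The prefactor equals $\pi_{m+1}(w)$, and the expectation is nondecreasing in $w$. ∎

Together with (W4), this gives the following *bridge domination*. Given $g$ outside the interiors of some disjoint subintervals of $[-N,N]$, it stochastically dominates independent bridges of $S$ on these intervals, with the same endpoint values.

**Lemma 4.2.** Let $u\ge1$ and $(u+1)L\le N/2$. If $I\subset[-uL,uL]$ is an interval with $|I|\le L$, then $\|\operatorname{osc}_Ig\|_8\le Cu^4\sqrt{|I|}$.

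*Proof.* For $y,y+k\in I$ with $k\ge1$, put $\Delta=g(y+k)-g(y)$ and $v=1+|g(y+L)-g(y)|/\sqrt L$. On $\{v\le c_0\sqrt L\}$ use bridge domination and Lemma 2.1. On the complement use $1\le v^8/(c_0^8L^4)$. By (4.2),
$$\mathbb E\Delta_-^8\le Ck^4\,\mathbb Ev^8+CL^{-4}\,\mathbb E[\Delta^8v^8]\le Cu^{32}k^4.$$
Reflection symmetry gives the same bound for $\Delta_+$. Dyadic chaining then yields
$$\|\operatorname{osc}_Ig\|_8\le Cu^4\sum_{2^i\le|I|}(|I|/2^i)^{1/8}\,2^{i/2}\le Cu^4\sqrt{|I|}.\qquad∎$$

**Proposition 4.3.** Let $I=[y_1,y_2]$ and $u$ be as in Lemma 4.2, with $|I|\le\ell\le L$ and $\beta=\lambda/\sqrt\ell$. Put $D_I=\max_{[y_1-L,\,y_2+L]}g-\max_Ig$. If the event $E$ depends only on $g$ off $(y_1-L,y_1)\cup(y_2,y_2+L)$, then
$$\mathbb E[e^{-\beta D_I};E]\le Cu^{12}\,\frac\ell L\,\mathbb P(E)^{1/2}.$$

*Proof.* If $D_I\le a$, then on each of the two flanking intervals $g$ exceeds its value at the inner endpoint by at most $a+\operatorname{osc}_Ig$. Let $v_\pm$ be the quantities $v$ of Lemma 2.1 for these two intervals. Bridge domination gives
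$$\mathbb P(D_I\le a,\,E)\le\frac CL\,\mathbb E\big[(1+a+\operatorname{osc}_Ig)^2v_-v_+;E\big]\le Cu^{12}\,\frac{(a+\sqrt\ell)^2}L\,\mathbb P(E)^{1/2}.$$
The last step uses Hölder's inequality with exponents $4,8,8,2$. Integrate against $\beta e^{-\beta a}\,da$. ∎

Next we compare $g$ with the free walk. Fix an integer $\nu\ge1$, and let
$$|x|\le KL,\qquad m=\nu L,\qquad J=[x-m,x+m].$$
Write $w=(g(x+k))_{|k|\le m}$, $w_\pm=g(x\pm m)$ and $o_\pm=g(x\pm2m)$. Below, $\Theta$ is any nonnegative function on $\mathbb R^{[-m,m]}$ that is invariant under adding constants.

**Proposition 4.4.** The following hold for large $N$, with constants that may depend on $\nu$ and $b$.

(a) Let $\chi\in[0,1]$ be a nonincreasing function of the differences $g(y)-w_+$ for $y>x+m$ and $g(y)-w_-$ for $y<x-m$. Suppose $\mathbb E\chi\ge1/2$. For every sufficiently large $b$,
$$\mathbb E[\chi\,\Theta(w)]\ge c\,\mathbb E[\Theta(S);\operatorname{osc}S\le b\sqrt m].$$

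(b) Fix $b\ge2$. Let $\eta(z)=\min\{1,(b-|z|/\sqrt m)_+\}$ and
$$\omega=\prod_\pm\eta(w_\pm-o_\pm)\,\eta(\max w-w_\pm).$$
There is a regular sequence $\rho_m$ such that $\mathbb E[\omega\,\Theta(w)]=\mathbb E[\rho_m(S)\Theta(S)]$ for all $\Theta$.

*Proof.* In part (b) set $\chi=1$. Let $o=(g(y))_{|y-x|\ge2m}$. Describe $g$ between $x\pm2m$ and $x\pm m$ by its steps taken toward $J$. For fixed $o$, the product $F\chi$ is nondecreasing in these steps and in the interior coordinates of $w$.

Integrate out the steps given their two sums. By (W3), the density of $(o,w)$ under $\chi\,d\mathbb P$ is
$$H(o,w)\,p_m(w_--o_-)\,p_m(w_+-o_+)\prod_kp(w_{k+1}-w_k),$$
with $H$ nondecreasing in all coordinates of $w$.

For a function $q\ge0$ on $\mathbb R$, and a path $s$ with endpoint values $s_\pm$, define
$$\rho[q](s)=\iint H(o,s+t)\,q(s_-+t-o_-)\,q(s_++t-o_+)\,do\,dt.$$
This is invariant under adding constants to $s$. For any function $\zeta\ge0$,
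$$\mathbb E\big[\chi\,\zeta(w_--o_-)\,\zeta(w_+-o_+)\,\Theta(w)\big]=\mathbb E\big[\rho[\zeta p_m](S)\,\Theta(S)\big].\tag{4.4}$$
Monotonicity of $H$ gives the implication
$$s\le s'\ \text{ and }\ q(z)\le q'(z+s'_\pm-s_\pm)\text{ for all }z\quad\Longrightarrow\quad\rho[q](s)\le\rho[q'](s').\tag{4.5}$$

Let $e_b=m^{-1/2}\mathbf 1_{[-b\sqrt m,\,b\sqrt m]}$ and $\mathcal S_b=\{s:\max s-s_\pm\le b\sqrt m\}$. Suppose $s\in\mathcal S_b$ and $\operatorname{osc}s'\le b\sqrt m$. Normalize so that $\max s=0=\min s'$. Then $s\le s'$ and $s'_\pm-s_\pm\le2b\sqrt m$. By (4.5) and (W1),
$$\rho[e_b](s)\le\rho[e_{3b}](s')\le C\rho[p_m](s').\tag{4.6}$$

(a) Integrate (4.6) in $s$ against the law of $S$, over $\{\operatorname{osc}s\le b\sqrt m\}$. Since $p_m\le Cm^{-1/2}$, (4.4) gives
$$\rho[p_m](s')\ge c\,\mathbb E\big[\chi;\ \operatorname{osc}w\le b\sqrt m,\ |w_\pm-o_\pm|\le b\sqrt m\big].$$
For large $b$ the expectation is at least $1/4$, by (4.2) and Lemma 4.2. Now use (4.4) with $\zeta=1$.

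(b) Integrating (4.6) in $s'$ instead shows that $\rho[e_b]\le C$ on $\mathcal S_b$, and likewise with $b+2$ in place of $b$. Put $q=\eta p_m$ and
$$\rho_m(s)=\rho[q](s)\prod_\pm\eta(\max s-s_\pm).$$
This function is bounded and vanishes off $\mathcal S_b$. It satisfies the required identity by (4.4).

For regularity, it suffices to consider $\|s-s'\|_\infty=\delta\sqrt m$ with $\delta\le1$. We may assume $s,s'\in\mathcal S_{b+2}$, since otherwise $\rho_m$ vanishes at both. By (W1), uniformly in $z$ and $0\le d\le2\delta\sqrt m$,
$$q(z)\le(q+\varepsilon e_{b+2})(z+d),\qquad\text{where }\varepsilon=C\delta+o(1).$$
Apply (4.5) to $s$ and $s'+\delta\sqrt m$, and use $q\le Ce_{b+2}$. This gives
$$\rho[q](s)\le\rho[q](s')+C\varepsilon\,\rho[e_{b+2}](s')\le\rho[q](s')+C\varepsilon.$$
The same holds with $s$ and $s'$ exchanged. The remaining factors in $\rho_m$ change by at most $2\delta$. ∎

**Proposition 4.5.** Fix $\varepsilon\in(0,1)$ and $A\ge1$. For $1\le\ell\le L$ put
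$$\varphi(k)=\varepsilon\sqrt\ell\quad\text{if }|k|\le\varepsilon\ell,\qquad\varphi(k)=-A(\ell|k|)^{1/4}\quad\text{if }|k|>\varepsilon\ell.$$
For large $N$ and $|x|\le KL$,
$$\mathbb P\big(g(x+k)-g(x)\le\varphi(k)\text{ for all }k\big)\ge c_{\varepsilon,A}\,\ell/L.$$

*Proof.* Constants here may depend on $\varepsilon$ and $A$. Take $\nu=1$. Let $\chi$ be the indicator of the event that
$$g(x+k)-w_\pm\le b_1\sqrt L-A(L|k|)^{1/4}\quad\text{whenever }\pm k>L.$$
By (4.2) and (4.3), $\mathbb E\chi\ge1/2$ for large $b_1$. By Proposition 4.4(a) and independence of the two halves of $S$, it suffices to find $b_2$ such that
$$\mathbb P\big(S_k\le\varphi(k)\text{ for }1\le k\le L,\ \ S_L\le-b_1\sqrt L,\ \ \min_{k\le L}S_k\ge-b_2\sqrt L\big)\ge c\sqrt{\ell/L}.\tag{4.7}$$

Consider three events, each decreasing in the steps.

1. $\bar S_L\le\sqrt\ell$, and $S_k\le\varphi(k)$ for $M\ell\le k\le L$. For a large fixed $M$ this has probability at least $c\sqrt{\ell/L}$, by (W2) and Lemma 2.2.
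2. $S_k\le\varphi(k)$ for $1\le k\le M\ell$. This has probability at least $c$, by Donsker's theorem for large $\ell$ and by positivity of $p$ for the finitely many other $\ell$.
3. $S_L\le-b_1\sqrt L$. This has probability at least $c$.

By Harris's inequality, their intersection has probability at least $c\sqrt{\ell/L}$.

Let $\tau$ be the first time that $S>\sqrt\ell$. By the overshoot bound, $\mathbb E(S_{L\wedge\tau})_-=\mathbb E(S_{L\wedge\tau})_+\le C\sqrt\ell$. Doob's inequality gives
$$\mathbb P\big(\bar S_L\le\sqrt\ell,\ \min_{k\le L}S_k<-b_2\sqrt L\big)\le Cb_2^{-1}\sqrt{\ell/L}.$$
A large $b_2$ therefore gives (4.7). ∎

Taking $\ell=1$ in Propositions 4.3 and 4.5, we obtain
$$\mathbb P(X_N=x)\asymp1/L\qquad\text{for }|x|\le KL.\tag{4.8}$$

## 5. Proof of Theorem 1

We return to the notation of Section 3.

**Lemma 5.1.** We have $\operatorname{Var}h(0)\ge c\ell$ for all $r\ge1$, and
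$$\lim_{\varepsilon\to0}\ \sup_{r\ge1}\ \sigma^{-1}\Big\|\max_{|y|\le\varepsilon\ell}\big(h(y)-h(0)\big)\Big\|_2=0.$$

*Proof.* For the variance it suffices to consider large $r$. By (4.2), $|g_r(\pm\ell)|\le C\sigma$ with probability at least $1/2$. Bridge domination on $[-\ell,\ell]$ and (W1) give $\mathbb P(g_r(0)\ge t\sigma)\ge c_t>0$ for each fixed $t$. Also $h(0)\ge g_r(0)-\log Y_{\langle r,0\rangle}$ and $\mathbb Eh(0)\le C\sigma$. A large $t$ gives the variance bound.

The maximum in the second claim vanishes if $\varepsilon\ell<1$. After division by $\sigma$, it has a bounded exponential moment, by Lemma 3.1. So it suffices to prove convergence in probability as $r\to\infty$ and then $\varepsilon\to0$. By symmetry, consider $0\le y\le\varepsilon\ell$.

Fix an integer $M$. For $k\le M\ell$, a path from $\langle0,k\rangle$ to $\langle r,y\rangle$ meets every path from $\langle0,M\ell\rangle$ to $\langle r,0\rangle$. Switching the two paths at their first meeting point gives
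$$e^{h(y)-h(0)}\le\frac{Z_{\langle0,M\ell\rangle,\langle r,y\rangle}}{Z_{\langle0,M\ell\rangle,\langle r,0\rangle}}+e^{-h(0)}\sum_{i\ge M}T_{i0}.$$
By Lemma 3.1, the last term is at most $1$ with probability at least $1-Ce^{-cM}$. The logarithm of the ratio is an increment of a copy of $g_r$, up to two terms of the form $\log Y$. By Lemma 4.2, its maximum over $y$ has mean at most $CM^4\sqrt{\varepsilon\ell+1}+C\log(2\ell)$. Let $r\to\infty$, then $\varepsilon\to0$, then $M\to\infty$. ∎

Now put $N=n-r$, so that $\ell\le L\asymp n^{2/3}$. After doubling $K$, we have $|x|\le KL$. By (4.1), we must show that $\mathbb E\Phi_x(g)\asymp\ell^2/L$.

**Upper bound.** The interval $x+I_j$ lies in $[-uL,uL]$ with $u=K+|j|+1$. We have
$$\mathbb E\exp\Big(-\beta\big(\max g-\max_{x+I_j}g\big)\Big)\le Cu^{12}\ell/L.$$
If $(u+1)L\le N/2$, this follows from Proposition 4.3. Otherwise it is trivial, because then $u^2\ge cL$. Summing in (3.2) gives $\mathbb E\Phi_x(g)\le C\ell^2/L$.

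**Lower bound.** Fix a profile $g$ in the event of Proposition 4.5, and let $g'$ be its restriction to $\{|y-x|\le\varepsilon\ell\}$. Since $\log(1+t)\le\sqrt t$,
$$0\le G(g')-g(x)-h(x)\le\max_{|k|\le\varepsilon\ell}\big(h(x+k)-h(x)\big)+\varepsilon\sigma+\sqrt{2\varepsilon}\,\sigma.$$
By (3.3),
$$\|G(g)-G(g')\|_2\le C\sigma\sum_j\exp\big(-\lambda A\max\{\varepsilon,|j|-1\}^{1/4}\big).$$
Given $\delta>0$, choose $\varepsilon$ small using Lemma 5.1, and then $A$ large. Then $\|G(g)-g(x)-h(x)\|_2\le\delta\sigma$ for every $r$. For a small fixed $\delta$,
$$\Phi_x(g)\ge\operatorname{Var}h(x)-C\delta\ell\ge c\ell.$$
This holds with probability at least $c\ell/L$, and $\Phi_x(g)\ge0$ always. Hence $\mathbb E\Phi_x(g)\ge c\ell^2/L$. ∎

## 6. Proof of Theorem 2

We first prove the analogous statement for the two-sided walk $S$ on $[-m,m]$, regarded as a profile. Note that $\kappa_r=\sum_z\mathbb E\Phi_z(-R)$.

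**Lemma 6.1.** We have $\kappa_r\le C\ell^2$. If $\ell=o(m)$ and $\rho_m$ is regular, then
$$\pi m\,\mathbb E[\rho_m(S)\Phi_0(S)]=\bar\rho_m\kappa_r+o(\ell^2).$$

*Proof. Step 1: a distant maximum contributes little.* We show that, for $M\ge4$,
$$\mathbb E[\Phi_0(S);|X|>M\ell]\le CM^{-1/4}\ell^2/m.\tag{6.1}$$
We may assume $M\ell\le m$. Let $D_j=\max S-\max_{I_j}S$.

Suppose $I_j\subset[-m/2,m/2]$. The two walks leading away from $I_j$ have length at least $m/2$. They are independent of each other and of the steps inside $I_j$. If $D_j\le a$, both stay below $a+\operatorname{osc}_{I_j}S$. So (W2) gives $\mathbb P(D_j\le a)\le C(a+\sigma)^2/m$, and hence $\mathbb Ee^{-\beta D_j}\le C\ell/m$.

If moreover $|j|\le M/4$ and $|X|>M\ell$, then one of these two walks is nonnegative at some time at least $M\ell/2$. Lemma 2.2 gives
$$\mathbb P(D_j\le a,\ |X|>M\ell)\le C(1+a/\sigma)^3M^{-1/4}\ell/m.$$

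If $I_j\not\subset[-m/2,m/2]$, use $e^{-\beta D_j}\le1\le2(|j|+1)\ell/m$. Inserting these three bounds into (3.2) proves (6.1).

*Step 2: localization.* For a profile $s$ with maximizer $z$, let $s^{[M]}$ be its restriction to $[z-M\ell,z+M\ell]$. Suppose that $s(z+k)-s(z)\le-(\ell|k|)^{1/4}$ for all $|k|\ge M\ell$. Then (3.3) gives
$$|\Phi_y(s)-\Phi_y(s^{[M]})|\le CM^{-1/4}\ell\quad\text{for all }y.$$
For $S$ conditioned on $X=z$, this hypothesis fails with probability at most $CM^{-1/4}$, by Lemma 2.2 with $a=0$ and (W2). Letting $m\to\infty$ in Lemma 2.3 gives the same bound for $-R$. In particular, $-R$ is almost surely a profile. Since $0\le\Phi\le C\ell$, we obtain
$$\mathbb E\big[|\Phi_y(S)-\Phi_y(S^{[M]})|\ \big|\ X=z\big]+\mathbb E\big|\Phi_y(-R)-\Phi_y((-R)^{[M]})\big|\le CM^{-1/4}\ell.\tag{6.2}$$

*Step 3: conclusion.* Apply Lemma 2.3 to the localized functional divided by $C\ell$. Then remove the localization by letting $M\to\infty$ in (6.2). Uniformly over $z=O(\ell)$, this gives
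$$\pi m\,\mathbb E[\rho_m(S)\Phi_0(S);X=z]=\bar\rho_m\,\mathbb E\Phi_{-z}(-R)+o(\ell).\tag{6.3}$$

First take $r$ fixed and $\rho_m\equiv1$. Fatou's lemma and (6.1) give
$$\sum_{|z|>M\ell}\mathbb E\Phi_z(-R)\le CM^{-1/4}\ell^2.\tag{6.4}$$
With $\Phi\le C\ell$, this shows $\kappa_r\le C\ell^2$.

In general, sum (6.3) over $|z|\le M\ell$. Bound the remaining terms by (6.1) and (6.4), and let $M\to\infty$. ∎

We now transfer this result to the polymer. Let $N=n-r$, so that $\ell/L\to0$, and choose $K$ with $|x|\le KL$. Fix a large integer $\nu$, and use the notation of Proposition 4.4(b) with $b=2\nu^3+1$. In what follows, $C$ and the $O(\cdot)$ constants do not depend on $\nu$, and the $o(\cdot)$ terms are for fixed $\nu$.

Let $\mathcal G_1$ be the event that
$$|w_\pm|,\,|o_\pm|\le\nu^3\sqrt L\qquad\text{and}\qquad g(y)\le-|y-x|/\sqrt L\ \text{ for all }y\notin J.$$
By (4.2) and (4.3), $\mathbb P(\mathcal G_1^c)\le C/\nu$. Put $\mathcal G=\mathcal G_1\cap\{|\max_Jg|\le\nu\sqrt L/2\}$.

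**On $\mathcal G$.** Here $\omega=1$, and $\max_Jg-g(y)\ge|y-x|/(2\sqrt L)$ for $y\notin J$. So $g$ and $g|_J$ have the same maximizer. With $\theta=\sqrt{L/\ell}$, (3.3) gives
$$|\Phi_x(g)-\Phi_x(g|_J)|\le C\ell\,\theta e^{-c\theta}=o(\ell^2/L).$$

**On $\mathcal G^c$.** Let $I\subset[x-L,x+L]$ be an interval with $|I|\le\ell$, and put
$$E_I=\mathcal G_1^c\cup\{|\max_Ig|>\nu\sqrt L/4\}.$$
This event is admissible in Proposition 4.3, and $\mathbb P(E_I)\le C/\nu$ by (4.2) and Lemma 4.2. On $\mathcal G^c\setminus E_I$ we have $\max_Jg-\max_Ig\ge\nu\sqrt L/4$. Therefore
$$\mathbb E\big[e^{-\beta(\max_Jg-\max_Ig)};\mathcal G^c\big]\le C\nu^{-1/2}\ell/L+e^{-c\theta}.\tag{6.5}$$
In the sum in (3.2), the intervals $x+I_j\not\subset[x-L,x+L]$ contribute at most $Ce^{-cL/\ell}$. Hence
$$\mathbb E[\Phi_x(g)+\Phi_x(g|_J);\mathcal G^c]\le(C\nu^{-1/2}+o(1))\,\ell^2/L.$$

**Conclusion.** By these estimates, we may replace $\mathbb E\Phi_x(g)$ by $\mathbb E[\omega\Phi_x(g|_J)]=\mathbb E[\rho_m(S)\Phi_0(S)]$. Lemma 6.1 then gives
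$$\mathcal C_{r,n}(x)=\frac{\bar\rho_m\kappa_r}{\pi m}+\big(O(\nu^{-1/2})+o(1)\big)\frac{\ell^2}L.\tag{6.6}$$

Next let $z=o(L)$, and apply (6.5) with $\ell=1$ and $I=\{x+z\}$. This lets us replace $\mathbb P(X_N=x+z)$ by $\mathbb E[\rho_m(S);X=z]$ in the same way. Lemma 2.3 gives
$$\mathbb P(X_N=x+z)=\frac{\bar\rho_m}{\pi m}+\big(O(\nu^{-1/2})+o(1)\big)\frac1L.\tag{6.7}$$

Combine (6.6) with (6.7) at $z=0$, use $\kappa_r\le C\ell^2$, and let $\nu\to\infty$. We get
$$\mathcal C_{r,n}(x)=\kappa_r\,\mathbb P(X_N=x)+o(\ell^2/L).$$
Taking $r$ fixed and $x=0$, Theorem 1 and (4.8) give $\kappa_r\ge c\ell^2$, with $c$ independent of $r$. By (4.8), the additive error above is therefore a relative error $o(1)$. This proves Theorem 2. ∎

Comparing (6.7) at $z$ and at $0$ also shows that
$$\mathbb P(X_N=x+z)-\mathbb P(X_N=x)=o(1/L)\qquad\text{if }x=O(L)\text{ and }z=o(L).\tag{6.8}$$

## 7. Proof of Theorem 3

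**The endpoint.** By (4.2) and (4.3), $X_N/L$ is tight. By (DL) and uniqueness of the limiting maximizer, $X_N/(\mathsf bN^{2/3})$ converges in law to the maximizer of $\mathcal L(\cdot,0;0,1)$. Consider the functions
$$u\mapsto\mathsf bN^{2/3}\,\mathbb P\big(X_N=\lfloor u\mathsf bN^{2/3}\rfloor\big).$$
By (4.8), they are locally bounded above and below by positive constants. By (6.8), they are asymptotically equicontinuous on compact sets. Every subsequential limit is therefore a continuous positive density of the limit law. So these functions converge locally uniformly to $f$.

**The flat profile.** By Lemma 3.1, paths that end in a fixed number of the intervals $I_j$ and start outside $[-M\ell,M\ell]$ have total weight at most $e^{-M\sigma}$, with probability tending to one as $M\to\infty$, uniformly in $r$. For the remaining starting points, the logarithm of the sum and that of its largest term differ by $O(\log r)$. Thus (DL) gives
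$$\frac{h_r(u\mathsf br^{2/3})}{\mathsf ar^{1/3}}\ \Longrightarrow\ \mathfrak h_1(u)$$
locally uniformly. The same argument gives joint convergence at several times. Lemma 3.1 gives uniform integrability of all powers.

**The constant.** Since $\varsigma^2\mathsf b=2\mathsf a^2$, (W5) shows that $R$, under the same scaling, converges to $\sqrt2B$. For fixed $M$ and $M'$, it follows that as $r\to\infty$,
$$\frac1{\mathsf a^2\mathsf b\,r^{4/3}}\sum_{|z|\le M\ell}\mathbb E\Phi_z\big((-R)^{[M']}\big)\to\int_{|u|\le M/\mathsf b}\operatorname{Cov}\Big(\mathfrak h_1(u),\max_{|v|\le M'/\mathsf b}\{\mathfrak h_1(v)-\sqrt2B(v)\}\Big)du.$$
The integrand is nonnegative, because $\Phi\ge0$. By (6.2) and (6.4), the left side differs from $\kappa_r/(\mathsf a^2\mathsf br^{4/3})$ by $O(M^{-1/4}+M(M')^{-1/4})$.

The unrestricted maximum over $v$ lies in $L^2$. Indeed, it is at least $\mathfrak h_1(0)$, and for small $t>0$ its exponential moment of order $t$ is at most
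$$\sum_j\mathbb Ee^{t\max_{[j,j+1]}\mathfrak h_1}\ \mathbb Ee^{-t\sqrt2\min_{[j,j+1]}B}\le C\sum_j(1+|j|)^{-3/2}<\infty.$$
We may therefore let $M'\to\infty$ and then $M\to\infty$. This gives
$$\kappa_r/r^{4/3}\to\mathsf a^2\mathsf b\,\kappa.$$
By Theorem 2, $0<\kappa<\infty$, and both asymptotic formulas for $\mathcal C_{r,n}(x)$ follow.

**The KPZ fixed point.** For fixed $\tau\in(0,1/2)$, joint convergence and uniform integrability give
$$\frac{\mathcal C_{\lfloor\tau n\rfloor,n}(\lfloor u\mathsf bn^{2/3}\rfloor)}{\mathsf a^2n^{2/3}}\to\operatorname{Cov}(\mathfrak h_\tau(u),\mathfrak h_1(0)).$$
Given $\tau_k\downarrow0$, choose $n_k$ so large that $\tau_kn_k\to\infty$ and the error in this convergence is $o(\tau_k^{4/3})$. The asymptotic formula for $\mathcal C_{r,n}$ along this sequence gives
$$\operatorname{Cov}(\mathfrak h_{\tau_k}(u),\mathfrak h_1(0))\sim\kappa f(u)\,\tau_k^{4/3}.\qquad∎$$
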